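\documentclass[11pt,reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}{Claim}[theorem]
\newenvironment{subproof}{\begin{proof}[Subproof]}{\end{proof}}
\newcommand{\eps}{\varepsilon}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{On the polynomial Gy\'arf\'as--Sumner conjecture for caterpillars}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the polynomial Gy\'arf\'as--Sumner conjecture for every caterpillar, up to an arbitrarily small power of the maximum degree. That is, for every caterpillar $T$ and every $\eps>0$ there exists $d$ such that every graph $G$ with no induced copy of $T$ satisfies
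\[\chi(G)\le\omega(G)^d(\Delta(G)+1)^\eps.\]
Two consequences, in which $d$ again depends only on $T$ and $\eps$, are:
\begin{itemize}
\item $\abs G\le\alpha(G)^{1+\eps}\omega(G)^d$. Thus $G$ has a clique of polynomial size or a stable set of nearly linear size, which is a strong form of the Erd\H os--Hajnal property.
\item If $G$ also has no induced star with $t$ leaves, then $\chi(G)\le t^\eps\omega(G)^d$.
\end{itemize}
\end{abstract}
\maketitle

\section{Introduction}
Graphs are finite, and have no loops or parallel edges. We write $\abs G$, $\chi(G)$, $\omega(G)$, $\alpha(G)$ and $\Delta(G)$ for the number of vertices, chromatic number, clique number, stability number and maximum degree of a graph $G$, and we put $D(G):=\Delta(G)+1$. For $X\subseteq V(G)$, we shorten $\chi(G[X])$ to $\chi(X)$, and do the same for the other parameters. The neighbourhood of a vertex $v$ is $N(v)$, and $N[v]:=N(v)\cup\{v\}$ and $N[X]:=\bigcup_{v\in X}N[v]$. A vertex $v$ is \emph{complete} to $X$ if $X\subseteq N(v)$, and two disjoint sets are \emph{anticomplete} if no edge joins them. A \emph{copy} of $H$ in $G$ is an isomorphism from $H$ to an induced subgraph of $G$; when there is none, $G$ is \emph{$H$-free}.

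Gy\'arf\'as~\cite{gya75} and Sumner~\cite{sumner} conjectured that excluding a forest bounds the chromatic number in terms of the clique number. Our subject is the quantitative version of their conjecture:

\begin{conjecture}[Polynomial Gy\'arf\'as--Sumner]\label{conj:pgs}
For each forest $T$ there exists $d$ such that $\chi(G)\le\omega(G)^d$ whenever $G$ is $T$-free.
\end{conjecture}

It holds for double stars~\cite{doublestar} and for $t$-brooms~\cite{brooms}. Nguyen~\cite{purepairs} approached the five-vertex path through complete pairs of polynomially large chromatic number, and later settled that case~\cite{p5}. Very recently, Huang and Zhou~\cite{p7} settled the seven-vertex path, and Zhou, Huang, and Zhou~\cite{quasi} gave a quasi-polynomial bound for all paths. All of these trees are \emph{caterpillars}, that is, trees in which some path contains every vertex of degree at least two. Caterpillars are proposed in~\cite{purepairs} as the next family to which the anticomplete pair theorem of that paper might extend. For general caterpillars we know of no published $\chi$-binding function at all; see~\cite{distant} for some special cases.

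Two weakenings of Conjecture~\ref{conj:pgs} have received much attention. The first is the Erd\H os--Hajnal property~\cite{eh} of $T$, which asks for $\abs G\le(\alpha(G)\omega(G))^d$, whereas Conjecture~\ref{conj:pgs} would give $\abs G\le\alpha(G)\omega(G)^d$. Liebenau, Pilipczuk, Seymour, and Spirkl~\cite{lpss} proved a bound of the former kind when a caterpillar and its complement are both excluded. Following the case of five vertices~\cite{density7}, all paths were handled in~\cite{ehpaths2} and, independently, in~\cite{ehpaths1}:

\begin{theorem}[Huang--Zhou--Zhou; Nguyen]\label{thm:ehpaths}
Every path has the Erd\H os--Hajnal property.
\end{theorem}

The second weakening fixes the clique number and allows a mild dependence on $\abs G$. Nguyen, Scott, and Seymour~\cite{nearlinear} obtained $\chi(G)\le\abs G^{o(1)}$ in this setting, and this was sharpened in~\cite{polylog}:

\begin{theorem}[Bierbaumer--Buci\'c]\label{thm:polylog}
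For every tree $T$ and every $w\ge1$, there exists $C$ such that every $T$-free graph $G$ with $\abs G\ge2$ and $\omega(G)\le w$ satisfies $\chi(G)\le C(\log\abs G)^{14w}$.
\end{theorem}

Viewed as colouring bounds, Theorem~\ref{thm:ehpaths} is polynomial in $\omega(G)$ but loses a factor $\abs G^{1-c}$ for a small $c>0$, while Theorem~\ref{thm:polylog} loses little in $\abs G$ but is far from polynomial in $\omega(G)$. Our main result is polynomial in $\omega(G)$, loses only an arbitrarily small power of the maximum degree, and applies to all caterpillars.

\begin{theorem}\label{thm:main}
Let $T$ be a forest whose components are caterpillars, and let $\eps>0$. There exists $d$ such that every nonnull $T$-free graph $G$ satisfies
\[\chi(G)\le\omega(G)^d(\Delta(G)+1)^\eps.\]
\end{theorem}

This falls short of Conjecture~\ref{conj:pgs} for caterpillars: $d$ depends on $\eps$, and we have not been able to remove the second factor. It does show that a sequence of $T$-free graphs whose chromatic number is superpolynomial in their clique number must have $\chi=\Delta^{o(1)}$. It also has the following consequences.

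\begin{corollary}\label{cor:main}
For $T$ and $\eps$ as above, there exists $d$ such that for every nonnull $T$-free graph $G$:
\begin{itemize}
\item $\abs G\le\alpha(G)^{1+\eps}\omega(G)^d$; and
\item for every $t\ge1$, if $G$ is $K_{1,t}$-free then $\chi(G)\le t^\eps\omega(G)^d$.
\end{itemize}
\end{corollary}
\begin{proof}[Proof, assuming Theorem~\ref{thm:main}]
Theorem~\ref{thm:main} gives $\abs G/\alpha(G)\le\omega(G)^{d_0}\abs G^{\eps/(1+\eps)}$ for some $d_0$, and this rearranges to the first bullet. For the second we may assume that $\omega(G)\ge2$. The first bullet, applied to neighbourhoods, gives $\Delta(G)+1\le t^2\omega(G)^{d_1}$ for some $d_1$ depending only on $T$. Now use Theorem~\ref{thm:main} with $\eps/2$.
\end{proof}

The first bullet contains the Erd\H os--Hajnal property of caterpillars, with an exponent of $\alpha(G)$ that is optimal up to $\eps$. In the second bullet the degree of the polynomial does not depend on $t$. If $T$ is not excluded then the degree must grow linearly with $t$, by lower bounds on Ramsey numbers~\cite{spencer}.

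We now break Theorem~\ref{thm:main} into three statements. Call a tree $T$ \emph{tame} if for every $\eps\in(0,1)$ there exists $d\ge1$ such that every nonnull $T$-free graph $G$ satisfies
\begin{equation}\label{eq:tame}
\abs G\le\alpha(G)\,\omega(G)^dD(G)^\eps.
\end{equation}
For $m,s\ge1$, let $C(m,s)$ consist of a path $z_1\text-\cdots\text-z_m$, called the \emph{spine}, together with $s$ leaves attached to each $z_i$. Let $z_0$ be one of the leaves attached to $z_1$, and obtain $C^+(m,s)$ from $C(m,s)$ by adding a vertex adjacent only to $z_0$.

\begin{theorem}\label{thm:pendant}
If $C(m,s+1)$ is tame, then so is $C^+(m,s)$.
\end{theorem}
\begin{theorem}\label{thm:twins}
If $C^+(m,s+1)$ is tame, then so is $C(m+1,s)$.
\end{theorem}
\begin{theorem}\label{thm:colour}
For every tame tree $T$ and every $\eps\in(0,1)$, there exists $d$ such that $\chi(G)\le\omega(G)^dD(G)^\eps$ for all nonnull $T$-free graphs $G$.
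\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}, assuming Theorems~\ref{thm:pendant}--\ref{thm:colour}]
By the Erd\H os--Szekeres bound~\cite{es}, every graph with at least $w^s$ vertices has a clique of size $w$ or a stable set of size $s$. Hence a $C(1,s)$-free graph $G$ has $D(G)\le\omega(G)^s$. Since $\abs G\le\alpha(G)D(G)$, the star $C(1,s)$ is tame. By Theorems~\ref{thm:pendant} and~\ref{thm:twins} and induction on $m$, every $C(m,s)$ is tame. The forest $T$ is an induced subgraph of some $C(m,s)$, so Theorem~\ref{thm:colour} finishes the proof.
\end{proof}

Most of the work lies in Theorem~\ref{thm:pendant}. In a minimal counterexample we find a dense induced subgraph $J$ in which every polynomially large set contains both a big clique and many copies of $C(m,s+1)$. The copies let us divide almost all of $J$ into large sets of near-twins. From this we obtain a large set to which almost all of a maximum clique of $J$ is \emph{exactly} complete, and a big clique in that set gives a contradiction.

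Several ingredients are adapted from earlier work. The choice of $J$ is a form of the iterative sparsification of Nguyen, Scott, and Seymour~\cite{density5,density6,density7}, and Lemma~\ref{lem:align} is modelled on their treatment in~\cite{density6} of a vertex mixed on many blocks. Induction on how far a vertex reaches into a set goes back to the path argument of Gy\'arf\'as~\cite{gya87}, and appears for paths in~\cite{p7,quasi}. The use of containers in Lemma~\ref{lem:count} follows Buci\'c, Fox, and Pham~\cite{bfp}. Theorem~\ref{thm:twins} uses the substitution argument of Alon, Pach, and Solymosi~\cite{aps}, and trading size for maximum degree is the strategy of~\cite{nearlinear}. We do not use Theorems~\ref{thm:ehpaths} and~\ref{thm:polylog}.

Section~\ref{sec:count} counts copies of tame trees and proves Theorem~\ref{thm:twins}. Section~\ref{sec:rich} produces the complete pairs, and Section~\ref{sec:pendant} deduces Theorem~\ref{thm:pendant}. Section~\ref{sec:colour} proves Theorem~\ref{thm:colour} and can be read on its own.

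\section{Counting copies in minimal counterexamples}\label{sec:count}
\subsection{Basic facts}
A nonnull graph is \emph{$(\eps,d)$-critical} if it violates~\eqref{eq:tame} while all its nonnull proper induced subgraphs satisfy~\eqref{eq:tame}.

\begin{lemma}\label{lem:critical}
Let $G$ be $(\eps,d)$-critical, with $n:=\abs G$, $w:=\omega(G)$ and $D:=D(G)$. Then $w\ge2$ and $n\ge D>w^d$. Moreover, if $r\ge1$ and $X\subseteq V(G)$ has size at least $n/r$, then
\[D(X)\ge D/r^{1/\eps}\qquad\text{and}\qquad\omega(X)\ge w/r^{1/d}.\]
\end{lemma}
\begin{proof}
Edgeless graphs satisfy~\eqref{eq:tame}, so $w\ge2$; and $D\ge n/\alpha(G)>w^d$. The last assertion is trivial if $X=V(G)$. Otherwise $\omega(X)^dD(X)^\eps\ge\abs X/\alpha(G)>w^dD^\eps/r$, and both bounds follow because $\omega(X)\le w$ and $D(X)\le D$.
\end{proof}

We need a standard counting lemma~\cite{kw}, and include its short proof.

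\begin{lemma}[Kleitman--Winston]\label{lem:kw}
Let $H$ be a graph with at most $n$ vertices, let $\beta\in(0,1]$, let $\ell,t\ge0$ be integers, and let $M\ge e^{-\beta\ell}n$. Suppose that every $X\subseteq V(H)$ with $\abs X>M$ satisfies $D(X)\ge\beta\abs X$. Then $H$ has at most $\binom n\ell M^t/t!$ stable sets of size $\ell+t$.
\end{lemma}
\begin{proof}
Order $V(H)$, and let $I$ be such a stable set. Start with $X=V(H)$ and $S=\emptyset$. While $\abs S<\ell$, take the first vertex $v$ of maximum degree in $H[X]$. If $v\notin I$, delete $v$ from $X$; if $v\in I$, add $v$ to $S$ and delete $N[v]$ from $X$. At all times $I\setminus S\subseteq X$. At the end $\abs X\le M$, for otherwise each addition to $S$ would have multiplied $\abs X$ by at most $1-\beta$. The final set $S$ determines the whole process, and hence the final set $X$. The bound follows.
\end{proof}

\subsection{Many copies of a tame tree}
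A nonempty set $X\subseteq V(G)$ is \emph{$q$-dense} if $\abs{X\setminus N(v)}\le\abs X/q$ for all $v\in X$. Choosing vertices greedily shows that such a set contains a clique of size at least $q$. It will be important that $c$ does not depend on $d$ in the next lemma.

\begin{lemma}\label{lem:count}
Let $F$ be a tame tree with $f\ge2$ vertices, let $\eps\in(0,1)$, and let $a\ge0$. There is an integer $c\ge a+2$ with the following property. Let $G$ be $(\eps,d)$-critical for some $d$, with $n:=\abs G$ and $D:=D(G)$, and let $q\ge c$ satisfy $q^c\le D$. Suppose that $U\subseteq V(G)$ has size at least $n/q^a$ and includes no $q$-dense set of size at least $D/q^c$. Then $G[U]$ contains at least $nD^{f-1}/q^c$ copies of $F$.
\end{lemma}
\begin{proof}
Put $L:=1/\eps$, and let $d_0\ge1$ witness the tameness of $F$ for the exponent $1/(2L+12)$. Let $A:=2(a+3d_0+1)$ and $c:=\lceil A(L+5)f\rceil$; note that $c\ge96$. Suppose that there are fewer copies than claimed, and put
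\[r:=q^A,\qquad p:=r^{L+4}/D\le1,\qquad\lambda:=pn/r\ge r^{L+3}.\]
Form $W\subseteq U$ by keeping each vertex independently with probability $p$.

\begin{claim}\label{claim:alpha}
$\mathbb E\,\alpha(W)\le8\lambda$.
\end{claim}
\begin{subproof}
By Lemma~\ref{lem:critical}, we may apply Lemma~\ref{lem:kw} to $G$ with $M=n/r$, $\beta=D/(r^Ln)$ and $\ell=\lceil\lambda/r^2\rceil$, since $\beta\ell\ge r$. For every integer $t\ge6\lambda$, this gives
\[\mathbb P(\alpha(W)\ge\ell+t)\le\Big(\frac{epn}\ell\Big)^\ell\Big(\frac{e\lambda}t\Big)^t\le(er^3)^{2\lambda/r^2}2^{-t}\le2^{\lambda-t}.\]
Summing over $t$ shows that $\mathbb E\,\alpha(W)\le\ell+6\lambda+1\le8\lambda$.
\end{subproof}

Let $k:=\lceil cq\ln q\rceil$, so that $2k\le q^3$. For each of the following objects, the expected number in $G[W]$ is at most $\lambda$.
\begin{itemize}
\item \emph{Vertices of degree at least $rpD=r^{L+5}$.} This holds since the expected degree sum is at most $p^2nD$.
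\item \emph{Copies of $F$.} Their expected number is at most $pn(pD)^{f-1}/q^c\le\lambda$.
\item \emph{Cliques of size $2k+1$.} For $v\in U$, apply Lemma~\ref{lem:kw} to the complement of $G[N(v)\cap U]$, with $M=D/q^c$, $\beta=1/q$ and $\ell=t=k$. It shows that $v$ lies in at most $(D^2/q^c)^k$ such cliques of $G[U]$. So the expected number in $G[W]$ is at most $pn(p^2D^2/q^c)^k\le\lambda$.
\end{itemize}
Delete one vertex from each of these objects, leaving $W'\subseteq W$. Then $G[W']$ is $F$-free, $\omega(W')\le q^3$ and $D(W')\le r^{L+6}$. Therefore $\abs{W'}\le K\alpha(W)$, where $K:=q^{3d_0}r^{1/2}=r/q^{a+1}$. Taking expectations and using Claim~\ref{claim:alpha}, we obtain
\[(qK-3)\lambda\le p\abs U-3\lambda\le\mathbb E\abs{W'}\le8K\lambda.\]
This is impossible, as $q\ge96$ and $K\ge1$.
\end{proof}

\subsection{Duplicating a leaf}
\begin{proof}[Proof of Theorem~\ref{thm:twins}]
Let $F:=C^+(m,s+1)$ and $f:=\abs F$, and let $x$ be the leaf of $F$ adjacent to $z_0$. Given $\eps$, take $c$ from Lemma~\ref{lem:count} with $a=0$, and put $d:=c^2+2s$. It is enough to show that every $(\eps,d)$-critical graph $G$ contains a copy of $C(m+1,s)$.

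With $n,w,D$ as in Lemma~\ref{lem:critical}, put $q:=w^c$. Then $q\ge c$ and $D>q^cw^{2s}$, and $G$ has no $q$-dense set because $q>w$. So $G$ contains at least $nD^{f-1}/q^c$ copies of $F$. The tree $F\setminus x$ has at most $nD^{f-2}$ copies, so one of them extends to a copy of $F$ in more than $w^{2s}\ge(w+1)^s$ ways. Among the corresponding images of $x$ there are $s$ pairwise nonadjacent vertices. Together with the copy of $F\setminus x$, they induce a tree containing $C(m+1,s)$, with spine $z_0,\ldots,z_m$.
\end{proof}

\section{Complete pairs in rich graphs}\label{sec:rich}
\subsection{Rich graphs}
Throughout this section we fix $m,s\ge1$, and write
\[F:=C(m,s+1),\qquad F^+:=C^+(m,s+1),\qquad f:=\abs F.\]
We also fix a function $g$ from the nonnegative integers to themselves, with $g(a)\ge a$ for all $a$. The letters $a,b,c$, with or without subscripts, denote nonnegative integers.

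Let $q\ge b\ge2$ be integers, and let $J$ be a graph with $N$ vertices. A set $X\subseteq V(J)$ is \emph{$a$-large} if $\abs X\ge N/q^a$. We say that $J$ is \emph{$(q,b)$-rich} if:
\begin{itemize}
\item $J$ is $C^+(m,s)$-free and $N\ge q^b$; and
\item for each $a\le b$, every $a$-large set contains at least $N^f/q^{g(a)}$ copies of $F$.
\end{itemize}
Such a graph is $F^+$-free and $C(m+1,s)$-free, since both of these trees contain $C^+(m,s)$.

An assertion \emph{holds in rich graphs} if there exists $b$ such that it holds for every $q\ge b$ and every $(q,b)$-rich graph $J$. Here $b$ may depend on $m,s,g$ and the constants named in the assertion. Increasing $b$ only strengthens the hypothesis. So within a proof we may use finitely many assertions of this kind together, and we may assume that $q$ exceeds any given constant and $N$ exceeds any given constant power of $q$. No constant will depend on $b$, $q$ or $J$.

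We exploit the absence of $F^+$ in two ways. The first supplies the leaves of a caterpillar.

\begin{lemma}\label{lem:leaves}
For every $a$ there exists $c$ such that the following holds in rich graphs. Every $a$-large set $X$ has a $c$-large subset $Z$ with this property: if $x,y\notin X$ are adjacent, $x$ has no neighbour in $X$, and $y$ has a neighbour in $Z$, then $y$ is complete to a stable set of size $s$ in $X\setminus Z$ that is anticomplete to $Z$.
\end{lemma}
\begin{proof}
Put $X_0:=X$, $a_0:=a$ and $a_i:=g(a_{i-1})$. Suppose that $1\le i\le s$ and $X_{i-1}$ is $a_{i-1}$-large. By averaging, there is a copy $H_i$ of $F\setminus z_0$ in $X_{i-1}$ such that the set $X_i$ of vertices of $X_{i-1}$ that extend it to a copy of $F$ is $a_i$-large. Let $u_i$ be the image of $z_1$ in $H_i$. Then $X_i$ is anticomplete to $H_i\setminus u_i$. We take $Z:=X_s$ and $c:=a_s$.

Let $x,y$ be as in the statement, let $z\in Z$ be adjacent to $y$, and suppose that $y$ has no neighbour in $H_i\setminus u_i$ for some $i$. If $y$ is not adjacent to $u_i$, then $H_i$, $z$ and $y$ form a copy of $F^+$. If $y$ is adjacent to $u_i$, then $H_i$, $y$ and $x$ form one. Hence $y$ has a neighbour $\ell_i$ in $H_i\setminus u_i$ for every $i$. The vertex $\ell_i$ is outside $X_i$ and has no neighbour in it, while $X_i$ includes $Z\cup\{\ell_{i+1},\ldots,\ell_s\}$. Thus $\{\ell_1,\ldots,\ell_s\}$ is the required stable set.
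\end{proof}

A vertex \emph{distinguishes} two vertices if it is adjacent to exactly one of them. Consider a family of disjoint nonempty subsets of $V(J)$, which we call \emph{cells}. The family is \emph{$c$-fine} if any two vertices in the same cell are distinguished by at most $N/q^c$ vertices of the union of the cells. For $v\in V(J)$, let $S(v)$ be the union of the sets $M\setminus N(v)$, over all cells $M$ that contain a neighbour of $v$. Our second use of $F^+$ shows that every neighbourhood is close to a union of cells.

\begin{lemma}\label{lem:align}
For every $a$ there exists $c$ such that the following holds in rich graphs. For every $c$-fine family and every $v\in V(J)$, we have $\abs{S(v)}\le N/q^a$.
\end{lemma}
\begin{proof}
Let $c:=g(a+1)+1$, and suppose that $\abs{S(v)}>N/q^a$. Then $S:=S(v)\setminus\{v\}$ is $(a+1)$-large. For each $z\in S$, fix a neighbour $z'$ of $v$ in the cell of $z$; note that $z'\notin S$. There are at most $fN^f/q^c<N^f/q^{g(a+1)}$ copies of $F$ in $S$ in which the image $z$ of $z_0$ is distinguished from $z'$ by another vertex of the copy. Take a copy of $F$ in $S$ that is not of this kind, and replace $z$ by $z'$. The result is a copy of $F$ in which $z'$ is the only neighbour of $v$. Adding $v$ gives a copy of $F^+$, a contradiction.
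\end{proof}

\subsection{Large sets of near-twins}
For $r\ge1$, let $Q_r$ be obtained from $C(r,s)$ by adding a \emph{root} adjacent only to $z_1$; and let $Q_0$ consist of a root alone. A vertex $v$ is \emph{$r$-blocked in} $Y\subseteq V(J)$ if no copy of $Q_r$ has its root at $v$ and all its other vertices in $Y$. This property is preserved when $r$ increases or $Y$ shrinks. No vertex is $0$-blocked, and in a rich graph every vertex is $(m+1)$-blocked in every set.

A probability distribution $\kappa$ on $V(J)$ defines a pseudometric, in which $\dist_\kappa(y,y')$ is the probability that a vertex drawn from $\kappa$ distinguishes $y$ and $y'$.

\begin{lemma}\label{lem:neartwins}
For all $r\in\{0,\ldots,m+1\}$ and $a$, there exists $c$ such that the following holds in rich graphs. If $Y$ is $a$-large, and $\kappa$ is a probability distribution on vertices that are $r$-blocked in $Y$, then $Y$ has a $c$-large subset of $\dist_\kappa$-diameter at most $q^{-a}$.
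\end{lemma}
\begin{proof}
We use induction on $r$; the case $r=0$ is vacuous. Let $r\ge1$. Put $a_0:=3a+3$, take $c_1\ge a$ from Lemma~\ref{lem:align} with $a_0+a+1$ in place of $a$, and let
\[\gamma:=q^{-a},\qquad\sigma:=q^{-c_1-1},\qquad t:=q^{a+1}.\]
We may assume that for each $y\in Y$, fewer than $\sigma N/4$ vertices of $Y$ lie within distance $\gamma/2$ of $y$, since otherwise those vertices form the required set.

\begin{claim}\label{claim:classes}
There is a set $Y_1\subseteq Y$ of size at least $2N/q^{a_0}$, partitioned into at most $2/\sigma$ classes of size at most $\sigma N$, with the following property. For every class $C$ and every $y\in Y_1\setminus C$, some vertex $x\notin Y_1$ is $r$-blocked in $Y$, is adjacent to $y$, and has no neighbour in $C$.
\end{claim}
\begin{subproof}
Draw $x_1,\ldots,x_t$ independently from $\kappa$. For $0\le i\le t$, let $\mathcal C_i$ be the partition of $Y$ according to adjacency to $x_1,\ldots,x_i$. Two vertices at distance more than $\gamma/2$ lie in the same class of $\mathcal C_t$ with probability at most $e^{-q/2}\le\sigma/4$. So the class of $\mathcal C_t$ containing a given vertex has expected size at most $\sigma N/2$. By Markov's inequality, we can fix $x_1,\ldots,x_t$ such that at least half of $Y$ lies in classes of $\mathcal C_t$ of size at most $\sigma N$.

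For $i\ge1$, call a class of $\mathcal C_i$ \emph{new} if it has size at most $\sigma N$ and the class of $\mathcal C_{i-1}$ containing it has size more than $\sigma N$. Each $\mathcal C_i$ has at most $2/\sigma$ new classes. Since $\abs Y>\sigma N$, the new classes together cover at least half of $Y$. Hence there exist $i,j$ such that those new classes of $\mathcal C_i$ whose vertices are adjacent to exactly $j$ terms of $x_1,\ldots,x_i$ cover at least $\abs Y/(2t(t+1))$ vertices. Remove $x_1,\ldots,x_t$ from these classes, and let $Y_1$ be the union of what remains. Then
\[\abs{Y_1}\ge N/(4q^{3a+2})-t\ge2N/q^{a_0}.\]
Different classes correspond to different $j$-element subsets of $\{1,\ldots,i\}$, and neither of two such subsets includes the other. So one of $x_1,\ldots,x_i$ can serve as $x$.
\end{subproof}

\begin{claim}\label{claim:cells}
There is a constant $c_2$ such that every $(c_1+a_0+2)$-large subset $X$ of a class $C$ has a $c_2$-large subset $M$, any two vertices of which are distinguished by at most $2\sigma N$ vertices of $Y_1$.
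\end{claim}
\begin{subproof}
Take $Z\subseteq X$ from Lemma~\ref{lem:leaves}, and let $W$ be the set of vertices in $Y_1\setminus C$ with a neighbour in $Z$. Let $y\in W$, and take $x$ from Claim~\ref{claim:classes}. By Lemma~\ref{lem:leaves}, $y$ is complete to a stable set of size $s$ in $X\setminus Z$ that is anticomplete to $Z$. Adding this stable set and $x$ to a copy of $Q_{r-1}$ with root $y$ and other vertices in $Z$ would give a copy of $Q_r$ with root $x$ and other vertices in $Y$. Thus every vertex of $W$ is $(r-1)$-blocked in $Z$.

If $W$ is empty, let $M:=Z$. Otherwise, apply the induction hypothesis to $Z$ and the uniform distribution on $W$, with a parameter $a'\ge c_1+1$ for which Lemma~\ref{lem:leaves} guarantees that $Z$ is $a'$-large. This gives $M\subseteq Z$ of diameter at most $\sigma$ for that distribution. In both cases, two vertices of $M$ are distinguished by at most $\abs C+\sigma\abs W\le2\sigma N$ vertices of $Y_1$.
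\end{subproof}

Remove sets $M$ as in Claim~\ref{claim:cells} from each class for as long as possible, and take them as cells. They form a $c_1$-fine family, and miss at most $(2/\sigma)N/q^{c_1+a_0+2}\le N/q^{a_0}$ vertices of $Y_1$. So their union $Y_2$ is $a_0$-large.

Choose $y$ uniformly from $Y_2$, and then $y'$ uniformly from the cell of $y$. Then $y'$ is also uniform on $Y_2$. If a vertex $v$ distinguishes $y$ and $y'$, then one of them belongs to $S(v)$. By Lemma~\ref{lem:align}, for each $v$ this has probability at most $2q^{-a-1}\le\gamma/4$. Therefore $\mathbb E\dist_\kappa(y,y')\le\gamma/4$. Consequently, for some $y$, at least half of the cell of $y$ lies within distance $\gamma/2$ of $y$. The lemma follows with $c:=\max(c_1+2,c_2+1)$.
\end{proof}

\subsection{From dense to complete}
A vertex that is adjacent to almost all of a set may still have a nonneighbour in each of its big cliques. The main result of this section removes such errors, at a cost that does not depend on how many vertices are involved.

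\begin{theorem}\label{thm:exact}
For all $r\in\{0,\ldots,m+1\}$ and $a$, there exists $c$ such that the following holds in rich graphs. Let $Y$ be $a$-large, and let $\kappa$ assign nonnegative weights, with sum at most one, to vertices that are $r$-blocked in $Y$. Then there is a $c$-large set $Z\subseteq Y$ such that the vertices not complete to $Z$ have total weight at most
\[q^{-a}+\sum_v\kappa(v)\frac{\abs{Y\setminus N(v)}}{\abs Y}.\]
\end{theorem}
\begin{proof}
We use induction on $r$. If $r=0$ then all weights are zero, and we take $Z=Y$. Let $r\ge1$. The plan is to divide $Y$ into cells, and to show that in a typical cell the nonneighbours of $v$ are hidden among those of an $(r-1)$-blocked vertex. Put
\[\delta:=q^{-a-1},\qquad\eta:=q^{-g(2a+2)-1}.\]
Take $c_1\ge g(2a+2)+1$ from Lemma~\ref{lem:align}, with $g(2a+2)+a+3$ in place of $a$. Take $c_2>c_1$ from Lemma~\ref{lem:neartwins}, with $m+1$ and $c_1$ in place of $r$ and $a$. Apply the latter lemma repeatedly, with the uniform distribution on $V(J)$. This yields a $c_1$-fine family of cells in $Y$, each of size $\lceil N/q^{c_2}\rceil\le\eta N$, that covers all but at most $N/q^{c_1}\le\delta\abs Y$ vertices of $Y$. Write $M(x)$ for the cell containing $x$.

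For $u\in V(J)$, let $E(u)$ be the union of $S(u)$ and all cells $M$ such that $u$ has a neighbour in $M$ and $\abs{M\setminus N(u)}>\delta\abs M$. Then $\abs{E(u)}\le(1+1/\delta)\abs{S(u)}\le\eta N$. If $x$ belongs to a cell and $x\notin E(u)$, then:
\begin{enumerate}[label=(E\arabic*)]
\item\label{E1} if $u$ is not adjacent to $x$, then $u$ has no neighbour in $M(x)$; and
\item\label{E2} if $u$ is adjacent to $x$, then $\abs{M(x)\setminus N(u)}\le\delta\abs{M(x)}$.
\end{enumerate}

A \emph{proxy} for a vertex $v$ on a cell $M$ is a vertex $u$ that is $(r-1)$-blocked in $M$ and satisfies
\[M\setminus N(v)\subseteq M\setminus N(u)\qquad\text{and}\qquad\abs{M\setminus N(u)}\le\delta\abs M.\]
The cell $M$ is \emph{bad for $v$} if $v$ has a neighbour in $M$, is not complete to $M$, and has no proxy on $M$.

\begin{claim}\label{claim:bad}
If $v$ is $r$-blocked in $Y$, then the cells that are bad for $v$ cover at most $\delta\abs Y$ vertices.
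\end{claim}
\begin{subproof}
Suppose not, and let $U$ be the union of the bad cells that do not contain $v$. Then $U$ is $(2a+2)$-large, so it contains at least $q\eta N^f$ copies of $F$. We shall move part of one such copy into the nonneighbourhood of $v$, one vertex at a time.

Put $j_0:=m+1-r\in\{0,\ldots,m\}$. If $j_0=0$, let $F':=F$. Otherwise let $F'$ be the subtree of $F$ formed by $z_{j_0},\ldots,z_m$ and the leaves attached to them. Root $F'$ at $z_{j_0}$. Number $V(F)$ as $p_1,\ldots,p_f$ so that $p_1,\ldots,p_h$ are the vertices of $F'\setminus z_{j_0}$, listed by nondecreasing distance from $z_{j_0}$. For $i\le h$, the vertex $p_i$ has at most one neighbour among $p_1,\ldots,p_{i-1}$. If it has one, then this neighbour $p_{\pi(i)}$ is its parent, and equals $z_j$ for some $j>j_0$.

For every $(x_1,\ldots,x_f)\in U^f$, define $y_1,\ldots,y_h$ in turn, using a fixed ordering of $V(J)$. If $\pi(i)$ is defined and $y_{\pi(i)}$ has a neighbour in $M(x_i)\setminus N(v)$, let $y_i$ be the first such neighbour. Otherwise let $y_i$ be the first vertex of $M(x_i)\setminus N(v)$. For $i>h$ put $y_i:=x_i$. Note that $y_i$ depends only on $x_1,\ldots,x_i$. Call the tuple \emph{typical} if no $x_i$ belongs to $S(v)$ and, for all $i<k$,
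\[x_k\notin M(x_i),\qquad x_k\notin E(y_i),\qquad x_i\notin E(x_k),\qquad x_k\text{ does not distinguish }x_i,y_i.\]
Each individual condition fails for at most $\eta N^f$ tuples. So at most $2f^2\eta N^f<q\eta N^f$ tuples are not typical, and we can fix a typical tuple for which $p_i\mapsto x_i$ is a copy of $F$.

We show by induction on $i\le h$ that $\mathbf x_i:=(y_1,\ldots,y_i,x_{i+1},\ldots,x_f)$ is a copy of $F$. Assume this for $i-1$, and write $M:=M(x_i)$. The entries of $\mathbf x_i$ are distinct, because they lie in distinct cells. For $k>i$, the vertex $x_k$ does not distinguish $x_i$ and $y_i$. If $l<i$ and $p_l,p_i$ are nonadjacent, then $y_l$ is not adjacent to $x_i$, and so not to $y_i$, by~\ref{E1}. It remains to show that if $\pi(i)$ is defined, then $u:=y_{\pi(i)}$ is adjacent to $y_i$.

Suppose it is not. Then $M\setminus N(v)\subseteq M\setminus N(u)$ by the choice of $y_i$, and $\abs{M\setminus N(u)}\le\delta\abs M$ by~\ref{E2}. Let $p_{\pi(i)}=z_j$. Every spine vertex of $F$ has $s+1$ leaves attached, so $\mathbf x_{i-1}$ includes a copy $H$ of $C(j,s)$ whose spine ends at $u$ and which avoids $x_i$. No vertex of $H\setminus u$ is adjacent to $x_i$. By typicality and~\ref{E1}, no vertex of $H\setminus u$ has a neighbour in $M$. Now consider a copy of $Q_{m+1-j}$ with root $u$ and other vertices in $M$. Each of its nonroot vertices has a neighbour in $M$, so it meets $H$ only in $u$, and its union with $H$ is a copy of $C(m+1,s)$. As $J$ has no such copy, $u$ is $(m+1-j)$-blocked in $M$. But $m+1-j\le r-1$, so $u$ is a proxy for $v$ on $M$, although $M$ is bad. This contradiction completes the induction.

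Thus $\mathbf x_h$ is a copy of $F$ in $U$, and $v\notin U$. The image of $z_{j_0}$ is one of the original vertices $x_k$. It is adjacent to $v$, since it is not in $S(v)$ and its cell contains a neighbour of $v$. The images $y_1,\ldots,y_h$ of the other vertices of $F'$ are not adjacent to $v$. If $j_0=0$, we have found a copy of $F^+$. If $j_0\ge1$, then $F'$ is isomorphic to $C(r,s+1)$, so $v$ is not $r$-blocked in $Y$. Both are impossible.
\end{subproof}

Fix a cell $M$. Transfer the weight of each vertex that has a proxy on $M$ to one of its proxies, and discard all other weight. Apply the induction hypothesis to $M$ and these weights, with $c_2$ in place of $a$. For some constant $c$, it gives a $c$-large set $Z_M\subseteq M$ such that the proxies not complete to $Z_M$ have weight at most $2\delta$. If a proxy for $v$ is complete to $Z_M$, then so is $v$. Hence the $\kappa$-weight $\theta_M$ of the vertices not complete to $Z_M$ satisfies
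\[\theta_M\le2\delta+\kappa(\{v:M\text{ is bad for }v\})+\kappa(\{v:M\cap N(v)=\emptyset\}).\]
Multiply by $\abs M/\abs Y$ and sum over all cells. With $\theta:=\min_M\theta_M$, Claim~\ref{claim:bad} gives
\[(1-\delta)\theta\le3\delta+\sum_v\kappa(v)\frac{\abs{Y\setminus N(v)}}{\abs Y}.\]
Since $\theta\le1$ and $4\delta\le q^{-a}$, one of the sets $Z_M$ is as required.
\end{proof}

\section{Adding a pendant vertex}\label{sec:pendant}
To apply Theorem~\ref{thm:exact}, we must find a rich induced subgraph of a critical graph. The critical graph may have far more vertices than its maximum degree, and we shall look for a subgraph whose size is comparable to that degree.

\begin{proof}[Proof of Theorem~\ref{thm:pendant}]
Let $F,F^+,f$ be as in Section~\ref{sec:rich}, and fix $\eps\in(0,1)$. We choose constants in the following order.
\begin{itemize}
\item For each integer $a\ge0$, let $h(a)>a$ be the constant given by Lemma~\ref{lem:count} for $F$, $\eps$ and $a+1$. Put $h_0:=h(1)+1$.
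\item For each $a$, put $a':=a+h_0+2$, $a'':=a'+h(a')+3$ and $g(a):=h(a'')+1$.
\item Put $a_*:=g(0)+2$. Choose $c_*$ and $b_0\ge\max(a_*,c_*)$ such that Theorem~\ref{thm:exact}, for this $g$ and with $(r,a,c)=(m+1,a_*,c_*)$, holds in all $(q,b_0)$-rich graphs with $q\ge b_0$.
\item Let $b$ be an integer larger than $2^f$, than $2(b_0+1)$, and than $g(a)$ for all $a\le b_0$.
\item Let $d\ge2b^2$ be so large that $b^{-a_*-g(a_*)/d}+b^{-g(c_*)/d}>1$.
\end{itemize}
Suppose that some $C^+(m,s)$-free graph $G$ is $(\eps,d)$-critical, and let $n,w,D$ be as in Lemma~\ref{lem:critical}. It suffices to derive a contradiction.

Put $q_0:=b$ and $q_{i+1}:=q_i^b$. Call $i$ \emph{crowded} if there are disjoint $q_i$-dense sets, each of size at least $D/q_{i+1}$, that together cover at least $n/q_{i+1}$ vertices. If $i$ is crowded then $q_i\le w$. So there is a least $i\ge0$ that is not crowded. Put $q:=q_i$. Then $b\le q\le w^b$, and hence $D>w^d\ge q^{2b}$.

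\begin{claim}\label{claim:local}
Let $h(a)<b$, and let $U\subseteq V(G)$ have size at least $n/q^a$. Then:
\begin{itemize}
\item $G[U]$ contains at least $nD^{f-1}/q^{h(a)}$ copies of $F$; and
\item some $M\subseteq U$ has a common neighbour in $U$ and satisfies $\abs M\ge D/q^{h(a)}$ and $\abs{N[M]}\le fD$.
\end{itemize}
\end{claim}
\begin{subproof}
Remove from $U$ a maximal family of disjoint $q$-dense sets of size at least $D/q^b$. Since $i$ is not crowded, at least $n/q^a-n/q^b\ge n/q^{a+1}$ vertices remain, and Lemma~\ref{lem:count} gives the first bullet.

The tree $F\setminus z_0$ has at most $nD^{f-2}$ copies. So for some copy $H$ of it in $U$, the set $M$ of vertices of $U$ that extend $H$ to a copy of $F$ has size at least $D/q^{h(a)}$. The image of $z_1$ is complete to $M$. A vertex outside $N[H]$ with a neighbour in $M$ would give a copy of $F^+$. Therefore $N[M]\subseteq N[H]$, and the second bullet follows.
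\end{subproof}

We next define a family $\mathcal J$ of disjoint sets. If $i\ge1$, put $k:=q_{i-1}=q^{1/b}$, and let $\mathcal J$ witness that $i-1$ is crowded. Its members are $k$-dense and have size at least $D/q$. Each vertex of a member $J$ has at least $\abs J/2$ neighbours in $J$, so $\abs J\le2D$.

If $i=0$, start with $U=V(G)$. While $\abs U\ge n/2$, take $M\subseteq U$ from Claim~\ref{claim:local} with $a=1$, put $M$ into $\mathcal J$, and delete $N[M]$ from $U$. This produces at least $n/(2fD)$ pairwise anticomplete sets, each of size between $D/q^{h(1)}$ and $D$. In both cases:
\begin{enumerate}[label=(J\arabic*)]
\item\label{J1} the members of $\mathcal J$ have size between $D/q^{h_0}$ and $2D$, and cover at least $n/q^{h_0}$ vertices; and
\item\label{J2} if $M\subseteq\bigcup\mathcal J$ has a common neighbour in $\bigcup\mathcal J$ and $\abs{N[M]}\le fD$, then $M$ meets at most $q^2$ members of $\mathcal J$.
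\end{enumerate}
To check~\ref{J2}, note that if $i=0$ then $M$ lies in a single member. If $i\ge1$, each member that meets $M$ has at least $D/(2q)$ vertices in $N[M]$, so there are at most $2fq\le q^2$ of them.

\begin{claim}\label{claim:rich}
There exists $J\in\mathcal J$ such that for all $a\le b_0$, every $X\subseteq J$ with $\abs X\ge\abs J/q^a$ contains at least $\abs J^f/q^{g(a)}$ copies of $F$ and satisfies $\omega(X)\ge w/q^{g(a)/d}$.
\end{claim}
\begin{subproof}
Suppose that every $J\in\mathcal J$ has a subset $X_J$ violating one of the two conclusions for some $a\le b_0$. There are $2(b_0+1)\le q$ possible kinds of violation. By~\ref{J1}, we can therefore fix $a$ and one conclusion such that the members $J$ with this violation cover at least $n/q^{h_0+1}$ vertices. Let $U$ be the union of their sets $X_J$. Then $\abs U/2\ge n/q^{a'}$.

We choose sets $M_1,M_2,\ldots\subseteq U$ in turn, for as long as at least half of $U$ lies outside the sets $N[M_j]$ already defined. Apply Claim~\ref{claim:local} to this remaining part of $U$, obtaining $M$. By~\ref{J2}, some subset of $M$ of size at least $D/q^{h(a')+2}$ lies within a single $X_J$; take it as the next set. This process produces at least $\abs U/(2fD)$ pairwise anticomplete sets, so their union $U'$ has size at least $n/q^{a''}$.

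Every clique in $U'$, and every copy of $F$ in $U'$, lies in one $M_j$ and hence in one $X_J$. If the second conclusion is the one violated, then $\omega(U')<w/q^{g(a)/d}\le w/q^{a''/d}$, contrary to Lemma~\ref{lem:critical}. If it is the first, then the number of copies of $F$ in $U'$ is less than
\[\sum_{J\in\mathcal J}\abs J^f/q^{g(a)}\le n(2D)^{f-1}/q^{g(a)}\le nD^{f-1}/q^{h(a'')},\]
contrary to Claim~\ref{claim:local}.
\end{subproof}

Fix $J$ as in Claim~\ref{claim:rich}, and put $N:=\abs J\ge D/q^{h_0}\ge q^{b_0}$. Then $G[J]$ is $(q,b_0)$-rich. Let $K\subseteq J$ be a nonempty clique, and suppose that $\abs{J\setminus N(v)}\le\rho N$ for all $v\in K$. Apply Theorem~\ref{thm:exact} with $Y=J$ and the uniform distribution on $K$. It gives a $c_*$-large set $Z\subseteq J$ to which at least $(1-\rho-q^{-a_*})\abs K$ vertices of $K$ are complete. Adding a maximum clique of $Z$ to these vertices and using Claim~\ref{claim:rich}, we find that
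\begin{equation}\label{eq:exchange}
\omega(J)\ge(1-\rho-q^{-a_*})\abs K+w/q^{g(c_*)/d}.
\end{equation}

Suppose that $i\ge1$. Take $K$ to be a maximum clique of $G[J]$, and $\rho:=1/k$. Since $g(c_*)<b$ and $d\ge2b^2$, we have $q^{g(c_*)/d}\le k^{1/2}$. So~\eqref{eq:exchange} gives $w/k^{1/2}\le2\abs K/k\le2w/k$. This is false, because $k\ge b>4$.

Hence $i=0$ and $q=b$. As $G[J]$ contains at least $N^f/q^{g(0)}$ copies of $F$, its degree sum is at least $N^2/q^{g(0)}$. So the set of vertices of degree at least $N/q^{g(0)+1}$ in $G[J]$ is $a_*$-large. By Claim~\ref{claim:rich}, it contains a clique $K$ of size at least $w/q^{g(a_*)/d}$. With $\rho:=1-q^{1-a_*}$, inequality~\eqref{eq:exchange} now gives
\[\omega(J)\ge w\big(b^{-a_*-g(a_*)/d}+b^{-g(c_*)/d}\big)>w.\]
This final contradiction shows that $C^+(m,s)$ is tame.
\end{proof}

\section{From stable sets to colourings}\label{sec:colour}
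Repeatedly removing a largest stable set turns~\eqref{eq:tame} into a colouring bound with an extra factor of order $\log\abs G$. To avoid this factor, we remove stable sets only inside neighbourhoods, and then apply the local lemma of Erd\H os and Lov\'asz~\cite{lll} in the following form. Suppose that finitely many events each have probability at most $p$, and each is mutually independent of all but fewer than $k$ of the others. If $epk\le1$, then with positive probability none of them occurs.

\begin{proof}[Proof of Theorem~\ref{thm:colour}]
Let $t:=\abs T$, and put $\eta_j:=(\eps/8)^{t-j}$ for $0\le j\le t$. Let $d_0$ witness the tameness of $T$ for the exponent $\eta_0/3$, and let $d\ge3d_0/\eta_0$ be sufficiently large in terms of $t$ and $\eps$. Suppose that $G$ is a counterexample with as few vertices as possible, and write $w:=\omega(G)$ and $D:=D(G)$. Then $w\ge2$ and $D\ge\chi(G)>w^d\ge2^d$. In particular, we may assume that $D$ is large in terms of $t$ and $\eps$.

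Every nonempty $X\subseteq V(G)$ includes a stable set of size at least $\abs X/(w^{d_0}D^{\eta_0/3})\ge\abs X/D^{2\eta_0/3}$. Hence, for every vertex $v$,
\begin{equation}\label{eq:nbhd}
\chi(N(v))\le D^{2\eta_0/3}\ln D+1\le D^{\eta_0}.
\end{equation}

\smallskip\noindent\textbf{Claim.} \emph{There are sets $V(G)=X_0\supseteq X_1\supseteq\cdots\supseteq X_t$ with $\chi(X_j)\ge\chi(G)/D^{\eta_j}$, and maps $\varphi_j\colon X_j\to X_{j-1}$ for $1\le j\le t$, such that for all $x,y\in X_j$:}
\begin{enumerate}[label=(\roman*)]
\item\label{P1} \emph{$\varphi_j(x)$ is adjacent to $y$ if and only if $\varphi_j(x)=\varphi_j(y)$;}
\item\label{P2} \emph{if $x,y$ are adjacent, then $\varphi_j(x)\ne\varphi_j(y)$; and}
\item\label{P3} \emph{$\varphi_i(\varphi_j(x))\ne\varphi_i(y)$ whenever $1\le i<j$.}
\end{enumerate}
\begin{subproof}
Suppose that $X:=X_{j-1}$ and the earlier maps have been defined. Put $q:=D^{\eta_j/4}\le D^{1/4}$, and let $X'$ be the set of all $x\in X$ with $\abs{N[x]\cap X}>D/q$. By the minimality of $G$,
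\[\chi(X\setminus X')\le w^d(D/q)^\eps<\chi(G)/D^{2\eta_{j-1}}\le\chi(X)/2.\]
Thus $\chi(X')\ge\chi(X)/2$, and every vertex of $X'$ has at least $D/(2q)$ neighbours in $X$.

Consider the following random trial, in which all choices are independent. Put each vertex of $X$ into a set $R$ with probability $1/(2D)$, and for $1\le i<j$ choose a uniformly random map $\sigma_i\colon V(G)\to\{0,1\}$. Say that $x\in X'$ is \emph{selected} if it has exactly one neighbour $\varphi(x)$ in $R$, and
\[\sigma_i(\varphi_i(x))=0\quad\text{and}\quad\sigma_i(\varphi_i(\varphi(x)))=1\qquad\text{for }1\le i<j.\]
The first requirement holds with probability at least $1/(8q)$. Given $R$ satisfying it, the others hold with probability $4^{1-j}$, since $\varphi_i(x)\ne\varphi_i(\varphi(x))$ by~\ref{P2}. So $x$ is selected with probability at least $4^{-t-1}/q$.

Perform $\lceil q^2\rceil$ independent trials. The event that a given $x\in X'$ is never selected has probability at most $\exp(-4^{-t-1}q)\le D^{-5}$. It is determined by the choices made at vertices within distance two of $x$. It is therefore mutually independent of the corresponding events for all vertices at distance more than four from $x$, and fewer than $D^4$ other events remain. By the local lemma, we can fix the trials so that every vertex of $X'$ is selected at least once.

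In some trial, the set $X''$ of selected vertices has $\chi(X'')\ge\chi(X)/(4q^2)$. The map $\varphi$ of this trial satisfies~\ref{P1} and~\ref{P3} on $X''$. Each of its fibres lies in a neighbourhood, so by~\eqref{eq:nbhd} we can partition $X''$ into at most $D^{\eta_0}$ sets, each meeting every fibre in a stable set. Let $X_j$ be one of these with largest chromatic number, and let $\varphi_j$ be the restriction of $\varphi$ to $X_j$. Then~\ref{P2} holds as well, and since $\eta_0\le\eta_{j-1}\le\eta_j/8$,
\[\chi(X_j)\ge\frac{\chi(G)}{4D^{\eta_{j-1}+\eta_j/2+\eta_0}}\ge\frac{\chi(G)}{D^{\eta_j}}.\qedhere\]
\end{subproof}

We now build a copy of $T$ by adding leaves one at a time, starting from any vertex of the nonempty set $X_t$. Suppose that $j\ge2$, that $Q\subseteq X_j$ induces a copy of a subtree of $T$ with $t-j+1$ vertices, and that $\varphi_1,\ldots,\varphi_j$ are all injective on $Q$. Let $x\in Q$ be a vertex at which a further leaf is needed, and put $z:=\varphi_j(x)\in X_{j-1}$. By~\ref{P1}, the only neighbour of $z$ in $Q$ is $x$. By~\ref{P3}, $z\notin Q$, and $\varphi_1,\ldots,\varphi_{j-1}$ are all injective on $Q\cup\{z\}$. Carrying out this step for $j=t,t-1,\ldots,2$ produces a copy of $T$ in $G$, a contradiction.
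\end{proof}

\end{document}
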